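\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proofof}[1]{\par\medskip\noindent\textbf{Proof of #1.}\\}{\hfill$\blacksquare$\par\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sc}{\mathsf{S}}
\newcommand{\Co}{\mathsf{C}}

\title{The arities of means on compact spaces: scattered and connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-mean on a topological space is a continuous symmetric operation in $n$ arguments that sends $(x,\dots,x)$ to $x$. A connected compact polyhedron has means of all arities or of none, and for a solenoid only the prime factors of $n$ matter. Much less is known about how the arities are related on other compact spaces.

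We give two constructions that turn a \emph{finite relation} into a compact space with the same arities of means. One yields a scattered space and the other a contractible continuum of dimension two. With them we determine all sets of arities that occur: they are the sets whose complement is a union of sets $D(G)$, where $D(G)$ consists of the degrees of the actions without a fixed point of a finite group $G$. We also answer three questions of Banakh, Bonnet and Kubi\'s on scattered compacta, all in the negative.
\end{abstract}

\noindent\textbf{Keywords:} mean, scattered compactum, continuum, polymorphism, social choice

\section{Introduction}

An \emph{$n$-mean} on a space $X$, for $n\ge2$, is a continuous map $X^n\to X$ that is invariant under permutations of its arguments and sends $(x,\dots,x)$ to $x$. The problem of deciding which spaces have one goes back to Aumann \cite{Aumann} and Eckmann \cite{Eckmann}. It has a long history in continuum theory \cite{Charatonik}, and it reappeared in economics, where an $n$-mean is an anonymous and unanimous rule of social choice for $n$ voters \cite{CH}. Write $\Sp(X)$, the \emph{spectrum} of $X$, for the set of all $n\ge2$ such that $X$ has an $n$-mean.

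In the classical examples the spectrum is simple. A connected compact polyhedron with a mean is contractible \cite{EGH}, and then it has means of all arities. For a compact connected abelian group, the existence of an $n$-mean depends only on the primes dividing $n$ \cite{Keesling}; the dyadic solenoid, for instance, has spectrum $\{2,4,8,\dots\}$. Some relations between arities hold on every space. If $xy$ denotes a $2$-mean and $\mu$ a $3$-mean, then
\begin{equation}\label{eq:four}
\mu\big((ab)(cd),\ (ac)(bd),\ (ad)(bc)\big)
\end{equation}
is a $4$-mean. In the examples above, however, a $2$-mean alone already guarantees a $4$-mean. \emph{Is this so on every compact space? More generally, which sets of integers are spectra?}

The question is just as natural for totally disconnected spaces, where homotopy theory gives no information. Recall that a space is \emph{scattered} if each of its non-empty subspaces has an isolated point. A countable compact Hausdorff space embeds in the line, so the minimum provides means of all arities. Banakh, Bonnet and Kubi\'s \cite{BBK} found an uncountable scattered compactum with no mean at all. They then asked the following about a scattered compact space $X$ \cite[Problems 3--5]{BBK}.
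\begin{enumerate}
\item[(Q1)] \emph{If $X$ has an $n$-mean for some $n\ge2$, does it have one for every $n\ge 2$?}
\item[(Q2)] \emph{If $X$ has an $n$-mean for every $n\ge2$, does it have a continuous semilattice operation?}
\item[(Q3)] \emph{If $X$ has a separately continuous $n$-mean, does it have a continuous one?}
\end{enumerate}

\paragraph{Approach and contributions.}
We first develop a way of passing from finite relations to compact spaces, and then settle the questions above by finite arguments. Section~\ref{sec:first} illustrates the method on the arity four, and Section~\ref{sec:templates} fixes the terminology.

Section~\ref{sec:realising} contains the two constructions. For every finite relation we build a scattered compactum whose continuous idempotent operations satisfy exactly the same systems of regular identities as the idempotent operations preserving the relation. We also build a contractible two-dimensional continuum that does the same for regular identities of height one. Controlling the continuous operations of a space is a theme of Taylor \cite{Taylor} and Trnkov\'a \cite{Trnkova}. Here we need to do it within two narrow classes of compact spaces.

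In Section~\ref{sec:arities} we classify all spectra, and show that each of them occurs in both classes. The criterion is stated in terms of finite group actions. Conditions of this kind govern the axioms of choice for finite sets \cite{Mostowski,Truss}, and group actions are used to separate symmetric operations on finite sets by Carvalho and Krokhin \cite{CK} and by Meyer and Starke \cite{MS}. The algebraic half of our argument belongs to that tradition; what is new is that neither class of spaces obeys any further implication. In particular a $2$-mean guarantees no mean of any other arity, which answers (Q1). Section~\ref{sec:separating} answers (Q2) and (Q3).

We work in ZFC. A compactum is a compact Hausdorff space, and a continuum is a connected metrizable compactum. The proofs are collected in the appendix.

\section{A first look at the arity four}\label{sec:first}

\paragraph{A finite obstruction.}
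Let $A$ be the seven-element set consisting of the points $1,2,3,4$ and the three pairings $12|34$, $13|24$, $14|23$. The group $\Sym(4)$ acts on $A$, and no element is fixed by the whole group. There is an equivariant $2$-mean on $A$: send two distinct points to the pairing in which they are paired, two distinct pairings to the third one, and a point and a pairing to that pairing. There is no equivariant $4$-mean, because its value at $(1,2,3,4)$ would be fixed by $\Sym(4)$. So the $3$-mean in \eqref{eq:four} cannot be avoided by a cleverer formula.

\paragraph{From symmetry to continuity.}
As a discrete space, $A$ has means of all arities. To obtain a topological counterexample we need a space in which continuity enforces equivariance. We will take many copies of $A$ and link them by copies of the relation that describes the action. The topology will force every continuous idempotent operation to preserve at least one of these links, while still allowing every equivariant operation to extend to the whole space. Theorems~\ref{thm:scattered} and~\ref{thm:continuum} then give a scattered compactum and a contractible continuum with a $2$-mean and no $4$-mean.

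\section{Templates}\label{sec:templates}

\paragraph{Operations and identities.}
Throughout, an \emph{operation} has positive finite arity and is \emph{idempotent}, that is, $f(x,\dots,x)=x$. A space \emph{satisfies} a system $\Sigma$ of identities if the operation symbols of $\Sigma$ can be interpreted by continuous operations for which all identities of $\Sigma$ hold. An identity is \emph{regular} if the same variables occur on both sides. It has \emph{height one} if each side is a single operation symbol applied to variables. A point $o$ is \emph{absorbing} for an operation if the value is $o$ whenever some argument is $o$.

\begin{example}
The identities defining an $n$-mean are regular and of height one. Those defining a semilattice operation, commutativity and associativity, are regular.
\end{example}

\paragraph{Finite relations.}
A \emph{template} is a pair $(A,R)$, where $A$ is a non-empty finite set and $R\subseteq A^r$, with $r\ge1$, projects onto $A$ in every coordinate. A \emph{polymorphism} is an operation $f:A^n\to A$ that maps $R^n$ into $R$ when applied coordinatewise. The template \emph{satisfies} $\Sigma$ if the symbols of $\Sigma$ can be interpreted by polymorphisms for which the identities hold. Each symbol has only finitely many interpretations. Hence, by Tychonoff's theorem, a template satisfies $\Sigma$ as soon as it satisfies every finite part of $\Sigma$.

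\begin{example}[Group templates]\label{ex:group}
For a non-trivial finite group $G$, let $A_G$ be the disjoint union of the coset spaces $G/H$ over all proper subgroups $H$, and put
\[
R_G=\{(ga)_{g\in G}\mid a\in A_G\}.
\]
The polymorphisms of $(A_G,R_G)$ are exactly the $G$-equivariant operations on $A_G$.
\end{example}

\section{Realising templates in compact spaces}\label{sec:realising}

Fix a template $(A,R)$ with $R\subseteq A^r$.

\subsection{Scattered compacta}

Put $k=r+2$. By the Erd\H{o}s--Rado theorem \cite{ER} there is a cardinal $\kappa$ such that every colouring of the $(k-1)$-element subsets of $\kappa$ with countably many colours is constant on the $(k-1)$-element subsets of some infinite set. Let $V$ be the set of $(k-1)$-element subsets of $\kappa$, and call the $k$-element subsets \emph{edges}. For an edge $e$, let $e_i\in V$ be obtained by deleting the $i$-th smallest element of $e$. Then
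\begin{equation}\label{eq:linear}
e=e_i\cup e_j\qquad(i\ne j),
\end{equation}
so any two of $e_1,\dots,e_k$ determine $e$. This way of producing linear hypergraphs of uncountable chromatic number goes back to Erd\H{o}s, Hajnal and Rothschild \cite{EHR}.

Add two new elements to $A$ to form the discrete space $\widehat A=A\sqcup\{*,0\}$. For an edge $e$ and $\rho\in R$, define $x_{e,\rho}\in\widehat A^{\,V}$ by
\[
x_{e,\rho}(e_i)=\rho_i\quad(1\le i\le r),\qquad x_{e,\rho}(e_{r+1})=x_{e,\rho}(e_{r+2})=*,
\]
with value $0$ elsewhere. Let $\Sc(A,R)$ be the subspace of the product $\widehat A^{\,V}$ consisting of the points $x_{e,\rho}$ and of all functions with at most one non-zero value.

\begin{theorem}\label{thm:scattered}
The space $\Sc(A,R)$ is a scattered compactum with empty third derived set. Let $\Sigma$ be a system of identities.
\begin{enumerate}
\item If $\Sc(A,R)$ satisfies $\Sigma$, then so does $(A,R)$.
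\item If $\Sigma$ is regular and $(A,R)$ satisfies it, then $\Sc(A,R)$ satisfies it by operations for which the zero function is absorbing.
\end{enumerate}
\end{theorem}

\noindent
The two coordinates with value $*$ are what prevents an operation from collapsing distinct arguments to $0$. On a suitable edge it has to keep both of them, and by \eqref{eq:linear} its value must then lie over the same edge.

\subsection{Continua}

Let $B$ be the graph with three vertices $c,v,w$, with $r$ edges $E_1,\dots,E_r$ from $c$ to $v$, and with one edge from $c$ to $w$. Give it the path metric in which all edges have length $1$. Let $Y$ be the graph with vertex set $R\sqcup A\sqcup\{w\}$ in which each $\rho\in R$ is joined by one edge to $w$ and, for each $i\le r$, by one edge to $\rho_i$. There is an evident map $p:Y\to B$, which sends $R$ to $c$, sends $A$ to $v$, and sends the $i$-th edge at $\rho$ onto $E_i$.

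Form the quotient $\widehat Y$ of $Y\times(\N\cup\{\infty\})$ in which $Y\times\{\infty\}$ is collapsed onto $B$ along $p$. Thus $\widehat Y$ consists of $B$ and of clopen copies $Y_0,Y_1,\dots$ of $Y$ converging to $B$, and $p$ extends to a retraction $\widehat Y\to B$. Let $\Co(A,R)$ be the cone $(\widehat Y\times[0,1])/(\widehat Y\times\{0\})$, with apex $o$.

\begin{theorem}\label{thm:continuum}
The space $\Co(A,R)$ is a contractible continuum of dimension two. Let $\Sigma$ be a system of identities of height one.
\begin{enumerate}
\item If $\Co(A,R)$ satisfies $\Sigma$, then so does $(A,R)$.
\item If $\Sigma$ is regular and $(A,R)$ satisfies it, then $\Co(A,R)$ satisfies it by operations for which $o$ is absorbing.
\end{enumerate}
\end{theorem}

\noindent
Here the vertex $w$ plays the part of the coordinates $*$. All sheets of $Y_j$ meet over it, and connectedness then keeps the values of an operation inside $Y_j$.

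\section{Classifying the arities of means}\label{sec:arities}

By a \emph{fixed point} of a group action we always mean a point fixed by the whole group. For a finite group $G$, let $D(G)$ be the set of all $m\ge2$ such that $G$ acts on an $m$-element set without a fixed point. Equivalently, $D(G)$ is the set of non-empty sums of indices of proper subgroups of $G$, with repetitions allowed.

\paragraph{5.1. Constructing and obstructing means.}
The next two statements generalise formula \eqref{eq:four} and the example of Section~\ref{sec:first}. They are purely algebraic (compare \cite{CK,MS}), and we prove them for completeness.

\begin{proposition}\label{prop:compose}
Let $Z\subseteq\{2,3,\dots\}$ and $n\ge2$. Suppose that $D(G)$ meets $Z$ for every subgroup $G\le\Sym(n)$ with no fixed point in $\{1,\dots,n\}$. Then, on any space with an $m$-mean for each $m\in Z$, some composite of these means is an $n$-mean.
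\end{proposition}

\begin{proposition}\label{prop:group}
Let $G$ be a non-trivial finite group and $m\ge2$. The template $(A_G,R_G)$ has a symmetric polymorphism of arity $m$ if and only if $m\notin D(G)$.
\end{proposition}

\paragraph{5.2. The classification.}
Combining these with Section~\ref{sec:realising} gives our main result.

\begin{theorem}\label{thm:main}
For $Z\subseteq\{2,3,\dots\}$ the following are equivalent.
\begin{enumerate}
\item $Z$ is the spectrum of a topological space.
\item $\{2,3,\dots\}\setminus Z$ is a union of sets $D(G)$, for finite groups $G$.
\item $Z$ is the spectrum of a scattered compactum.
\item $Z$ is the spectrum of a contractible continuum of dimension at most two.
\end{enumerate}
\end{theorem}

\noindent
The same argument decides every implication between arities.

\begin{corollary}\label{cor:implications}
For $Z\subseteq\{2,3,\dots\}$ and $n\ge2$ the following are equivalent.
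\begin{enumerate}
\item Every space with $m$-means for all $m\in Z$ has an $n$-mean.
\item Every scattered compactum with $m$-means for all $m\in Z$ has an $n$-mean.
\item Every contractible two-dimensional continuum with $m$-means for all $m\in Z$ has an $n$-mean.
\item $D(G)$ meets $Z$ for every $G\le\Sym(n)$ with no fixed point in $\{1,\dots,n\}$.
\end{enumerate}
\end{corollary}

\paragraph{5.3. Finite and infinite spectra.}
Infinite spectra turn out to be those already seen on solenoids. The finite ones behave quite differently.

\begin{corollary}\label{cor:spectra}
\begin{enumerate}
\item An infinite set is a spectrum if and only if it consists of all $n\ge2$ whose prime factors lie in some fixed non-empty set of primes.
\item For $N\ge2$, the set $\{2,\dots,N\}$ is a spectrum if and only if $N\ne3$.
\end{enumerate}
\end{corollary}

\begin{example}
\begin{enumerate}
\item There is a scattered compactum with a $2$-mean and no $n$-mean for any $n>2$. So the answer to (Q1) is negative.
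\item There is a contractible two-dimensional continuum on which social choice is possible for every population of at most $100$ voters, and for no larger one.
\item A space with a $p$-mean for every prime $p$ has means of all arities.
\end{enumerate}
\end{example}

\section{Separating means from related operations}\label{sec:separating}

\subsection{Semilattices}

A semilattice operation $\wedge$ yields the ternary operation $t(x,y,z)=x\wedge y\wedge z$, which satisfies
\begin{equation}\label{eq:ts}
t(x,x,y)=t(x,y,x)=t(y,x,x)=t(x,y,y).
\end{equation}
Means of all arities do not suffice to produce such an operation. On a finite set this is shown by an example of Kun and Szegedy \cite{KS}, which our constructions carry over to compact spaces.

\begin{theorem}\label{thm:semilattice}
There are a scattered compactum and a contractible two-dimensional continuum that have $n$-means for all $n\ge2$ but do not satisfy \eqref{eq:ts}. Neither has a continuous semilattice operation, so the answer to \textup{(Q2)} is negative.
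\end{theorem}

\subsection{Separate continuity}

A \emph{separately continuous $n$-mean} is a symmetric operation of arity $n$ that is continuous in each argument when the others are fixed. As recalled in \cite{BBK}, a separately continuous semilattice operation on a zero-dimensional compactum is jointly continuous. For means the gap between the two notions is as large as it can be.

\begin{theorem}\label{thm:separate}
There is a scattered compactum that has separately continuous $n$-means for all $n\ge2$, and that satisfies a system of identities only if the system can be satisfied by projections on a two-element set. In particular it has no continuous mean, so the answer to \textup{(Q3)} is negative.
\end{theorem}

\section{Conclusion}

We have realised the polymorphisms of an arbitrary finite relation in a scattered compactum and, for identities of height one, in a contractible continuum. This gives the complete list of spectra of means, and shows that in both classes the only implications between arities are those given by composing operations. It also separates means from semilattice operations, and joint from separate continuity, on scattered compacta. Our continua are not locally connected, and the spectra of locally connected continua are not determined here.

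\appendix

\section{Proofs}

\begin{proofof}{Theorem~\ref{thm:scattered}}
Write $X=\Sc(A,R)$. The \emph{support} of a function in $\widehat A^{\,V}$ is the set on which it is non-zero.

\emph{The space.} Suppose that $z\in\widehat A^{\,V}$ is non-zero at two distinct points $u,u'$. The functions that are non-zero at $u$ and $u'$ form a neighbourhood of $z$. By \eqref{eq:linear}, this neighbourhood meets $X$ only in points $x_{e,\rho}$ with $e=u\cup u'$, and there are finitely many of these. It follows that $X$ is closed, hence compact, and that each $x_{e,\rho}$ is isolated. Once these points are removed, every function with one-point support is isolated, and after that only the zero function remains. So $X$ is scattered and its third derived set is empty.

\emph{Part (1).} We may assume that $\Sigma$ is finite. Let $\mathcal F$ be a finite family of continuous operations on $X$ satisfying it. For $u\in V$ and $b\in A\cup\{*\}$, let $[u,b]\in X$ have value $b$ at $u$ and $0$ elsewhere. For an $n$-ary $F\in\mathcal F$ define
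\[
F_u:(A\cup\{*\})^n\to\widehat A,\qquad F_u(b_1,\dots,b_n)=F([u,b_1],\dots,[u,b_n])(u).
\]
Since $F$ is idempotent, $F_u(b,\dots,b)=b$.

The map $(x_1,\dots,x_n)\mapsto F(x_1,\dots,x_n)(u)$ is locally constant. Apply this at each of the finitely many tuples $([u,b_1],\dots,[u,b_n])$, for each $F\in\mathcal F$. We obtain a finite set $\Phi(u)\subseteq V\setminus\{u\}$ such that
\begin{equation}\label{eq:local}
F(x_1,\dots,x_n)(u)=F_u(x_1(u),\dots,x_n(u))
\end{equation}
for every $F\in\mathcal F$, whenever all $x_j$ are non-zero at $u$ and vanish on $\Phi(u)$.

Colour $u$ by the number $|\Phi(u)|$ together with the family $(F_u)_{F\in\mathcal F}$. There are countably many colours, so there is an infinite $H\subseteq\kappa$ whose $(k-1)$-element subsets all have the same colour. Denote this colour by $(N,(F')_{F\in\mathcal F})$.

Call an edge $e$ \emph{bad} if $e_j\in\Phi(e_i)$ for some $i\ne j$. By \eqref{eq:linear}, an $h$-element subset of $H$ contains at most $N\binom{h}{k-1}$ bad edges. For large $h$ this is less than $\binom hk$, so some edge $e\subseteq H$ is not bad. Then \eqref{eq:local} applies at each $u=e_i$ to all arguments taken from
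\[
X_e=\{x_{e,\rho}\mid\rho\in R\}.
\]

Let $F\in\mathcal F$ and $\rho^1,\dots,\rho^n\in R$, and put $z=F(x_{e,\rho^1},\dots,x_{e,\rho^n})$. We get
\[
z(e_{r+1})=z(e_{r+2})=F'(*,\dots,*)=*,\qquad
z(e_i)=F'(\rho^1_i,\dots,\rho^n_i)\quad(i\le r).
\]
The first equations and \eqref{eq:linear} force $z\in X_e$. The second ones then show that
\[
\big(F'(\rho^1_i,\dots,\rho^n_i)\big)_{i\le r}\in R .
\]
As $R$ projects onto $A$, the map $F'$ sends $A^n$ into $A$, and its restriction to $A^n$ is a polymorphism.

We have also shown that $X_e$ is closed under $\mathcal F$, and that $x\mapsto x(e_1)$ is a homomorphism from $X_e$ onto $A$ equipped with these polymorphisms. Identities pass to subalgebras and to homomorphic images, so the polymorphisms satisfy $\Sigma$.

\emph{Part (2).} Extend each of the given polymorphisms $f$ to $\widehat A$ by
\[
\widehat f(b_1,\dots,b_n)=
\begin{cases}
f(b_1,\dots,b_n)&\text{if all } b_j\in A,\\
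*&\text{if all } b_j=*,\\
0&\text{otherwise.}
\end{cases}
\]
This is a P{\l}onka sum \cite{Plonka}. By induction on terms, the value of a term in $\widehat A$ is given by the same three cases, applied to the variables that occur in it. Hence the operations $\widehat f$ satisfy every regular identity satisfied by the operations $f$.

Let $\widehat f$ act coordinatewise on $\widehat A^{\,V}$. This action is continuous, and the zero function is absorbing, so it remains to check that it preserves $X$. On arguments $x_{e,\rho^1},\dots,x_{e,\rho^n}$ with the same edge $e$, its value is $x_{e,f(\rho^1,\dots,\rho^n)}$. For any other arguments in $X$, the supports have at most one common point by \eqref{eq:linear}. The value then has at most one point in its support, and so lies in $X$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:continuum}}
The space $\widehat Y$ is the quotient of a compact metric space by a closed equivalence relation, so it is compact and metrizable. Its cone $C=\Co(A,R)$ is therefore a contractible continuum. It is a countable union of cones over finite graphs, so it has dimension two by the countable sum theorem.

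The fibre of $p:Y\to B$ is $A$ over $v$, a point over $w$, and a copy of $R$ over every other point of $B$. A point of $Y$ lying over an open edge of $B$ can be slid along that edge to any point of its closure. The resulting maps between fibres are the identity of $R$, a coordinate projection $R\to A$, and a constant map. Every polymorphism acts on each fibre and commutes with these maps.

\emph{Part (1).} We may assume that $\Sigma$ is finite. Let $\mathcal F$ be a finite family of continuous operations on $C$ satisfying it. Identify $\widehat Y$ with $\widehat Y\times\{1\}$, and extend $p$ to $C\setminus\{o\}=\widehat Y\times(0,1]$ by ignoring the second coordinate. Let $P_j^n\subseteq Y_j^n$ be the set of tuples whose entries lie in a single fibre of $p$. For $\bar y\in P_j^n$, write $p(\bar y)$ for the common image of the entries.

For all sufficiently large $j$, every $n$-ary $F\in\mathcal F$ and every $\bar y\in P^n_j$ satisfy
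\begin{equation}\label{eq:close}
F(\bar y)\ne o\qquad\text{and}\qquad d\big(pF(\bar y),p(\bar y)\big)<1/4 .
\end{equation}
Indeed, a sequence of counterexamples with $j\to\infty$ would accumulate at a tuple $(b,\dots,b)$ with $b\in B$, contradicting continuity and $F(b,\dots,b)=b$. Fix such a $j$ and identify $Y_j$ with $Y$.

The space $P_j^n$ is connected. A tuple in $A^n$ is the image of a tuple in $R^n$ under the first projection, and so is joined to it over $E_1$. Any other tuple is joined to a tuple in $R^n$ in the evident way, and each tuple in $R^n$ is joined to $(w,\dots,w)$. Now $F$ fixes $w$, and $Y_j\times(0,1]$ is clopen in $C\setminus\{o\}$. Hence $F$ maps $P_j^n$ into $Y_j\times(0,1]$. Let $\varphi_F:P_j^n\to Y$ be its first component.

There is a locally constant labelling $\ell_R:p^{-1}(B\setminus\{v,w\})\to R$ extending the identity of $R$. Similarly, on the preimage of the open star of $v$ there is a locally constant labelling $\ell_A$ extending the identity of $A$. Over the open edge $E_i$, the label $\ell_A$ is the $i$-th coordinate of $\ell_R$. By \eqref{eq:close} we may define
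\[
f=\ell_A\circ\varphi_F:A^n\to A,\qquad g=\ell_R\circ\varphi_F:R^n\to R .
\]

Move a tuple $(\rho^1,\dots,\rho^n)\in R^n$ from $c$ to $v$ over $E_i$, and follow its image under $\varphi_F$. By \eqref{eq:close}, the image stays in the domain of $\ell_R$ during the first half of the motion. It stays in the domain of $\ell_A$ during the second half, and at the midpoint it lies over the open edge $E_i$. Therefore
\[
f(\rho^1_i,\dots,\rho^n_i)=g(\rho^1,\dots,\rho^n)_i\qquad(i\le r).
\]
So $f$ preserves $R$, and it is idempotent because $F$ is. Each $f$ is obtained from the corresponding $F$ by restricting the arguments to $A$ and applying one and the same map to the value. Identities of height one are therefore inherited.

\emph{Part (2).} Call a tuple in $B$, $Y$ or $\widehat Y$ \emph{narrow} if its image in $B$ has diameter at most $1/4$. We first define a map $\beta$ on the narrow tuples of $B$. If all entries lie in one open edge, identify that edge with $(0,1)$, put $\lambda(s)=\log(s/(1-s))$, and set
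\[
\beta(s_1,\dots,s_n)=\lambda^{-1}\Big(\tfrac12\lambda(\min_i s_i)+\tfrac12\lambda(\max_i s_i)\Big).
\]
Otherwise there is a unique vertex within distance $1/4$ of all entries, and we let $\beta$ be that vertex.

Suppose that narrow tuples in one open edge converge to a tuple having a vertex as an entry. Their entries stay away from the other end of the edge, so the formula converges to that vertex. The tuples of the second kind form a closed set on which $\beta$ is locally constant. Hence $\beta$ is continuous. It is idempotent and depends only on the set of entries.

Let $f$ be one of the given polymorphisms. For a narrow tuple $\bar y$ in $Y$, slide all entries to the fibre over $\beta(p\bar y)$ and apply $f$ in that fibre. Call the result $f^Y(\bar y)$.

To check that $f^Y$ is continuous, take a sequence of narrow tuples converging to $\bar y$. After passing to a subsequence, the $i$-th entry stays in a fixed closed edge of $Y$, issuing from $\rho^i\in R$ say. We may also assume that either all tuples of the sequence lie over one open edge of $B$, or all are of the second kind with the same vertex. In the first case the values lie on the edge issuing from $f(\rho^1,\dots,\rho^n)$, and they converge to its point over $\beta(p\bar y)$. That point is $f^Y(\bar y)$, because $f$ commutes with sliding. In the second case all the values equal $f^Y(\bar y)$.

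For a narrow tuple $\bar y$ in $\widehat Y$, let $\widetilde f(\bar y)=f^Y(\bar y)\in Y_j$ if all entries lie in the same copy $Y_j$. Otherwise let $\widetilde f(\bar y)=\beta(p\bar y)\in B$. The copies $Y_j$ are clopen, so $\widetilde f$ is continuous at tuples with no entry in $B$. Near a tuple with an entry in $B$, its values lie in $B$ or in copies $Y_j$ with $j$ large, and they project to $\beta(p\bar y)$. So it is continuous there too.

Finally define $F:C^n\to C$ by
\[
F\big([y_1,t_1],\dots,[y_n,t_n]\big)=\Big[\widetilde f(\bar y),\ \big(1-4\diam\{py_1,\dots,py_n\}\big)\min_i t_i\Big]
\]
if all $t_i>0$ and $\bar y$ is narrow, and by $F=o$ otherwise. The second coordinate tends to $0$ when some $t_i$ tends to $0$ or the diameter tends to $1/4$, so $F$ is continuous. It is idempotent and $o$ is absorbing. Apart from the application of $f$ within a fibre, every choice in the definition of $F$ depends only on the set of arguments. So the operations $F$ satisfy every regular identity of height one satisfied by the polymorphisms.
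\end{proofof}

\begin{proofof}{Proposition~\ref{prop:compose}}
Let $\mu_m$, for $m\in Z$, be the given means. Let $\mathcal O$ be the smallest set of $n$-ary operations that contains the projections and is closed under pointwise application of each $\mu_m$. The group $\Sym(n)$ acts on $\mathcal O$ by permuting variables, and this action commutes with the application of $\mu_m$. We show by induction on $|G|$ that every $G\le\Sym(n)$ fixes an element of $\mathcal O$. The case $G=\Sym(n)$ is the proposition.

If $G$ fixes some $i\le n$, it fixes the $i$-th projection. Otherwise, by hypothesis, $G$ acts without a fixed point on a set $\Omega=\{\omega_1,\dots,\omega_m\}$ with $m\in Z$. The stabilisers of this action are proper subgroups, so each of them fixes an element of $\mathcal O$ by induction. Working orbit by orbit, we obtain a $G$-equivariant map $\tau:\Omega\to\mathcal O$. The group $G$ permutes the entries of the list $\tau(\omega_1),\dots,\tau(\omega_m)$, and so it fixes $\mu_m(\tau(\omega_1),\dots,\tau(\omega_m))$.
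\end{proofof}

\begin{proofof}{Proposition~\ref{prop:group}}
A symmetric polymorphism of arity $m$ is the same as an equivariant map from $m$-element multisets in $A_G$ to $A_G$ that sends each constant multiset to its element. Note that $G$ has no fixed point in $A_G$, whereas every proper subgroup has one.

Suppose that $G$ acts on an $m$-element set $\Omega$ without a fixed point. Then there is an equivariant map $\Omega\to A_G$. Its multiset of values is fixed by $G$, so no equivariant map can send this multiset into $A_G$.

Conversely, let $m\notin D(G)$. A multiset fixed by $G$ is a sum of orbits of $A_G$, so its size lies in $D(G)$. Hence every $m$-element multiset has a proper stabiliser. Send each constant multiset to its element. In every other orbit of multisets, send one representative to a point fixed by its stabiliser, and extend equivariantly.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:main}}
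Each of (3) and (4) implies (1).

Assume (1), and let $n\ge2$ lie outside $Z$. By Proposition~\ref{prop:compose} there is a subgroup $G\le\Sym(n)$ with no fixed point such that $D(G)\cap Z=\emptyset$. Since $n\in D(G)$, this proves (2).

Assume (2). If $Z$ contains every $n\ge2$, a one-point space proves (3) and (4). Otherwise write the complement of $Z$ as $\bigcup_{i\in\N}D(G_i)$ with each $G_i$ non-trivial, allowing repetitions. For (3) let $X_i=\Sc(A_{G_i},R_{G_i})$, with the zero function as base point $o_i$. For (4) let $X_i=\Co(A_{G_i},R_{G_i})$, with the apex as base point $o_i$. By Proposition~\ref{prop:group} and Theorems~\ref{thm:scattered} and~\ref{thm:continuum}, the space $X_i$ has an $m$-mean exactly when $m\notin D(G_i)$. In that case it has one for which $o_i$ is absorbing.

Let $X$ be the closed subspace of $\prod_i X_i$ consisting of the points that differ from $o=(o_i)_i$ in at most one coordinate. For $m\in Z$, the product of the $m$-means of the $X_i$ preserves $X$, because the base points are absorbing. Conversely, each $X_i$ is a retract of $X$, and composing a mean on $X$ with the retraction gives a mean on $X_i$. Hence $\Sp(X)=Z$.

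The set $X\setminus\{o\}$ is the disjoint union of the open sets $X_i\setminus\{o_i\}$, so in the first case $X$ is scattered. In the second case $X$ is metrizable, and contracting each cone to its apex contracts $X$. It has dimension two by the countable sum theorem.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:implications}}
Proposition~\ref{prop:compose} shows that (4) implies (1), and (1) implies (2) and (3). Suppose that (4) fails for a subgroup $G$. Then $n\in D(G)$ and $D(G)\cap Z=\emptyset$. By Proposition~\ref{prop:group} and Theorems~\ref{thm:scattered} and~\ref{thm:continuum}, the spaces $\Sc(A_G,R_G)$ and $\Co(A_G,R_G)$ refute (2) and (3) respectively.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:spectra}}
(1) If $G$ is a non-trivial $p$-group, the index of every proper subgroup is a multiple of $p$, and some subgroup has index $p$. So $D(G)$ is the set of positive multiples of $p$. If $|G|$ has at least two distinct prime factors, the Sylow subgroups are proper and their indices have greatest common divisor $1$. Then $D(G)$ contains all sufficiently large integers. By Theorem~\ref{thm:main}, an infinite set is therefore a spectrum exactly when its complement is the set of multiples of the members of some set of primes.

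(2) For $n\ge5$ the alternating group $\Alt(n)$ is simple. A proper subgroup of index $d$ thus gives an embedding of $\Alt(n)$ in $\Sym(d)$, which forces $d\ge n$. Hence $n$ is the least element of $D(\Alt(n))$. For $N\ge4$ it follows that
\[
\{N+1,N+2,\dots\}=\bigcup_{n>N}D(\Alt(n)),
\]
and Theorem~\ref{thm:main} applies. The group $\Alt(4)$ has subgroups of index $3$ and $4$ but none of index $2$. So $\bigcup_{n\ge4}D(\Alt(n))=\{3,4,\dots\}$, which settles $N=2$. Formula \eqref{eq:four} shows that $\{2,3\}$ is not a spectrum.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:semilattice}}
Let $A=\{-1,0,1\}$ and $R=R_+\times R_-\subseteq A^6$, where
\[
R_+=\{(x,y,z)\mid x+y+z\ge1\},\qquad R_-=\{(x,y,z)\mid x+y+z\le-1\}.
\]
The polymorphisms of this template are the operations preserving both $R_+$ and $R_-$. By Theorems~\ref{thm:scattered} and~\ref{thm:continuum}, it suffices to show that there are symmetric polymorphisms of all arities and that none satisfies \eqref{eq:ts}.

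Let $f(a_1,\dots,a_n)$ be $1$ if the average of the $a_i$ is at least $1/3$, be $-1$ if it is at most $-1/3$, and be $0$ otherwise. This operation is symmetric and idempotent. Given $n$ triples in $R_+$, the three coordinatewise averages have sum at least $1$. If one of them is at most $-1/3$, the other two have sum at least $4/3$, so both are at least $1/3$. If none of them is at most $-1/3$, then no value of $f$ is $-1$, and at least one average is at least $1/3$. In both cases the three values of $f$ have sum at least $1$. So $f$ preserves $R_+$, and by symmetry it preserves $R_-$.

Suppose that a polymorphism $t$ satisfies \eqref{eq:ts}. Then it takes a single value $a$ on all non-constant triples with entries in $\{1,-1\}$. Applying $t$ to the triples $(1,1,-1)$, $(1,-1,1)$, $(-1,1,1)$ of $R_+$ gives $3a\ge1$. Applying it to their negatives, which lie in $R_-$, gives $3a\le-1$. This is a contradiction.
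\end{proofof}

\begin{proofof}{Theorem~\ref{thm:separate}}
Let $A=\{0,1\}$, let $R=\{(1,0,0),(0,1,0),(0,0,1)\}$, and put $X=\Sc(A,R)$. In forming $\widehat A$, the added zero is of course distinct from the element $0$ of $A$.

It is well known that all polymorphisms of this template are projections; here is the argument. Given a polymorphism $f$ of arity $n$, call $S\subseteq\{1,\dots,n\}$ \emph{large} if $f$ has value $1$ on the indicator tuple of $S$. In every partition of $\{1,\dots,n\}$ into three possibly empty parts, exactly one part is large. The empty set is not large, so of any set and its complement exactly one is large. Consequently, whenever a large set is split in two, one of the pieces is large. Hence some singleton $\{i\}$ is large. No set missing $i$ is large, so every set containing $i$ is large, and $f$ is the $i$-th projection. By Theorem~\ref{thm:scattered}(1), every system satisfied by $X$ is satisfied by projections on $A$. No projection of arity at least two is symmetric, so $X$ has no continuous mean.

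Now fix $n\ge2$. Let $M:X^n\to\widehat A^{\,V}$ return, in each coordinate, the common value of its arguments if they agree there, and the added zero if they do not. This map is continuous, symmetric and idempotent. Call a tuple \emph{exceptional} if it is non-constant and all its entries have the form $x_{e,\rho}$ for the same edge $e$. By \eqref{eq:linear}, $M$ sends every tuple that is not exceptional into $X$.

Let $M'$ agree with $M$ on those tuples and send each exceptional tuple to the zero function. Then $M'$ is a symmetric operation on $X$. Fix all of its arguments but one. Since $n\ge2$, at least one argument is fixed, so an exceptional tuple can arise for at most one edge $e$. As a function of the remaining argument, $M'$ therefore differs from the continuous map $M$ only at finitely many points $x_{e,\rho}$. These points are isolated in $X$, so $M'$ is separately continuous.
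\end{proofof}

\end{document}
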